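\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,esint,enumerate}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\def\ve{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmIV}{Theorem IV}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Limits of Hard Sard: Failure of General Position, Unknotting and Big Projections for Lipschitz Maps}
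\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the general position theorems which follow from Sard's theorem have no scale invariant version for Lipschitz maps, however large the codimension. For every $D$ there is a $1$-Lipschitz map $\bR^3\to\bR^D$ that no $0.99$-Lipschitz perturbation makes bi-Lipschitz. For every $D\geq4$ the space of bi-Lipschitz embeddings $\bR^3\to\bR^D$ is disconnected, and some of them cannot be reached from a linear embedding by finitely many maps of small distortion.

We also construct a $3$-dimensional uniformly rectifiable set in $\bR^4$ that is not bi-Lipschitz equivalent to any set, in any Euclidean space, with big pieces of Lipschitz graphs. Thus the gap between uniform rectifiability and projections, first exhibited by Hrycak, cannot be closed by a change of variables.

All three results come from forcing an unknown Lipschitz map to be, at some location and scale, a linear function of a map or set chosen in advance.
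\end{abstract}

\tableofcontents

\section{Introduction}

The notation $a\lesssim b$ means that $a/b$ is bounded by an absolute constant; a subscript lists any parameters on which the constant may depend. Balls are closed, $\Lip(f)$ is the Lipschitz constant of $f$, and $\cH^d$ is Hausdorff measure. A map is $L$-bi-Lipschitz if it multiplies every distance by a factor in $[1/L,L]$.

A closed set $E\subset\bR^n$ is $d$-Ahlfors-David regular if $\cH^d(E\cap B(x,r))$ is comparable to $r^d$ for $x\in E$ and $0<r<\operatorname{diam}E$. Consider the following properties of such a set, each required in all these balls with uniform constants $c$ and $L$.
\begin{itemize}
\item $E$ is \emph{uniformly rectifiable} if some $L$-Lipschitz image of a $d$-dimensional ball of radius $r$ meets $E\cap B(x,r)$ in measure at least $cr^d$.
\item $E$ has \emph{big pieces of Lipschitz graphs} (BPLG) if some rotated $L$-Lipschitz graph does so.
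\item $E$ has \emph{big projections} if some orthogonal projection of $E\cap B(x,r)$ onto a $d$-plane has measure at least $cr^d$.
\end{itemize}
BPLG implies the other two properties. See \cite{DS93,DSbook}.

\subsection{Motivation}

A figure eight in the plane becomes an embedded curve after an arbitrarily small push into $\bR^3$, and any knot in $\bR^3$ can be untied in $\bR^4$. These are the first cases of a classical application of Sard's theorem.

\begin{theorem}[Whitney \cite{W}]\label{t:whitney}
If $D\geq 2n+1$, embeddings are $C^1$-dense among smooth maps $[0,1]^n\to\bR^D$. If $D\geq 2n+2$, any two embeddings are joined by a path of embeddings.
\end{theorem}

For Lipschitz maps, a quantitative Sard theory was developed by Jones \cite{J}, Schul \cite{S}, Azzam and Schul \cite{AS}, and G.~C.~David and Schul \cite{DSch}. A representative result is the following.

\begin{theorem}[\cite{AS}, Theorem II]\label{t:AS}
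Let $D\geq n$ and $0<\kappa<1$, and let $f:\bR^n\to\bR^D$ be $1$-Lipschitz. Apart from a set whose image has $n$-dimensional content $\lesssim_D\kappa$, the cube $[0,1]^n$ is the union of $M(\kappa,D)$ sets, on each of which $f$ agrees with a bi-Lipschitz embedding of $\bR^n$ of constant $\lesssim_D1/\kappa$.
\end{theorem}

Azzam and Schul deduce that uniformly rectifiable sets have big pieces of sets with BPLG. In the same spirit, David, Romney and Schul \cite{DRS} factor any bi-Lipschitz embedding $[0,1]^n\to\bR^n$, off a set of small measure, into maps of small distortion.

Each of these statements concerns one ball at a time, and each gives up part of that ball. Theorem \ref{t:whitney} suggests that the losses might disappear if there are enough spare dimensions and one may move the map or the set. This leads to three questions.
\begin{enumerate}[(1)]
\item Does a Lipschitz map become bi-Lipschitz after a small perturbation?
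\item Can a bi-Lipschitz embedding be straightened in small steps?
\item Does a uniformly rectifiable set have BPLG after it is suitably re-embedded?
\end{enumerate}
We show that all three answers are negative, and that {\bf no number of extra dimensions} helps.

\subsection{Statements of main results}

\begin{thmI}[Failure of General Position]
Let $D\geq1$ and $0<\kappa<1$. There is a $1$-Lipschitz map $f:\bR^3\to\bR^D$ such that, for every $\kappa$-Lipschitz map $g:\bR^3\to\bR^D$,
\[
\inf_{x\neq x'}\frac{|(f+g)(x)-(f+g)(x')|}{|x-x'|}=0 .
\]
\end{thmI}

\begin{remark}
One cannot take $\kappa>1$ when $D\geq3$, since $g$ could then cancel $f$ and add a small linear embedding. Adding dummy variables gives the theorem on $\bR^n$ for all $n\geq3$.
\end{remark}

\begin{thmII}[Knotting in Every Codimension]
Let $D\geq4$ and $L\geq1$. There is a bi-Lipschitz embedding $f:\bR^3\to\bR^D$, equal to the standard embedding $f_0$ outside a compact set, for which there is no finite sequence
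\[
f_0,\ f_1,\ \dots,\ f_J=f
\]
with $f_{i+1}=\Psi_i\circ f_i$ and each $\Psi_i:f_i(\bR^3)\to\bR^D$ an $L$-bi-Lipschitz map.
\end{thmII}

The maps $\Psi_i$ need not be defined on all of $\bR^D$, and no bound is imposed on $J$.

\begin{corollary}
For every $D\geq4$, the space of bi-Lipschitz embeddings $\bR^3\to\bR^D$ is disconnected in the topology of the seminorm $\Lip$.
\end{corollary}

\begin{proof}
If $\Lip(f'-f)$ is small compared with the lower Lipschitz constant of $f$, then $f'\circ f^{-1}$ is $2$-bi-Lipschitz. So the set of embeddings that can be reached from $f_0$ with $L=2$ is open and closed. By Theorem II it is not the whole space.
\end{proof}

\begin{thmIII}[Uniform Rectifiability without Projections]
There is a compact $3$-dimensional uniformly rectifiable set $E\subset\bR^4$ with the following property. For every $k$, every Lipschitz map $g:E\to\bR^k$ and every $\delta>0$, there are $x\in E$ and $0<r\leq1$ such that
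\[
\cH^3\big(P\circ g(E\cap B(x,r))\big)\leq\delta r^3
\]
for all linear maps $P:\bR^k\to\bR^3$ of norm at most $1$.
\end{thmIII}

If $g$ is $L$-bi-Lipschitz, then $g(E\cap B(x,r))$ contains $g(E)\cap B(g(x),r/L)$. This gives:

\begin{corollary}
No subset of a Euclidean space that is bi-Lipschitz equivalent to $E$ has big projections. In particular, none has BPLG.
\end{corollary}

So both layers of ``big pieces'' in the corollary of Azzam and Schul are needed, even up to bi-Lipschitz equivalence.

Theorems I and II rest on Theorem IV below. Informally, it provides one map $u$, taking all slopes in a given set $V$, such that every other Lipschitz map is somewhere a linear function of $x$ and $u(x)$. To control the shape of $u$ we prescribe how it behaves along vertical lines.

Write points of $\bR^3$ as $x=(y,t)$ with $y\in\bR^2$. Let $V\subset\bR^p$ be a bounded open set containing $0$. A \emph{system of profiles} for $V$ is a family of maps $\tau_{v,\theta}:\bR\to\bR^p$, for $v\in V$ and $\theta\in[0,1]$, with constants $K\geq2$ and $0<\sigma<1$, such that:
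\begin{itemize}
\item[(P1)] $(\theta,s)\mapsto\tau_{v,\theta}(s)$ is $K$-Lipschitz, and vanishes if $|s|\geq K$, if $\theta=0$, or if $v=0$;
\item[(P2)] $\tau_{v,\theta}$ vanishes on $[0,\sigma]$ and is constant on $[1,1+\sigma]$, and $\tau_{v,1}(1)=v$.
\end{itemize}
A \emph{string} is a finite, possibly empty, sum $\sum_j s_j\tau_{v_j,\theta_j}((t-t_j)/s_j)$ with $s_j>0$ and the intervals $[t_j-Ks_j,t_j+Ks_j]$ disjoint. For maps $u$ and $g$ on $\bR^3$, let $\cD(u,g)$ be the closure of
\[
\big\{\,r\big(x'-x,\ u(x')-u(x),\ g(x')-g(x)\big)\ :\ r>0,\ x,x'\in\bR^3\big\}.
\]

\begin{thmIV}[Simultaneous Linearization]
Given a system of profiles for $V$ and $0<\ve<1$, there is a compactly supported Lipschitz map $u:\bR^3\to\bR^p$ such that the following hold.
\begin{enumerate}[(i)]
\item For any $x=(y,t)$ and $x'=(y',t')$ there is a string $\tau$ with
\[
|u(x')-u(x)-(\tau(t')-\tau(t))|\leq\ve|x-x'| .
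\]
\item For every $k$ and every Lipschitz $g:\bR^3\to\bR^k$ there is an affine map $\Lambda:\bR^2\times\bR^p\to\bR^k$ with
\[
\big((y,1),\,v,\,\Lambda(y,v)\big)\in\cD(u,g)\qquad\text{for all }y\in\bR^2,\ v\in V .
\]
\end{enumerate}
\end{thmIV}

\begin{remark}
The proofs use three dimensions in an essential way. We do not know whether the theorems hold for maps defined on $\bR^2$ or for $2$-dimensional sets. Theorem II says nothing about $D=3$, which contains the factorization problem for homeomorphisms of $\bR^3$.
\end{remark}

\subsection{Other work on general position and projections}

Without uniformity across scales, general position survives. A dimension count shows that almost every linear perturbation of a Lipschitz map $\bR^n\to\bR^D$ is injective when $D>2n$. Olson and Robinson \cite{OR} obtain embeddings by generic linear maps that are bi-Lipschitz up to logarithmic factors. Bate and Tak\'a\v{c} \cite{BT} show that typical $1$-Lipschitz maps of a rectifiable subset of Euclidean space have Jacobian one almost everywhere.

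The problem of factoring bi-Lipschitz homeomorphisms into maps of small distortion is discussed in \cite{FM,DRS}. Theorem II concerns its analogue for embeddings, where high codimension removes the classical obstructions.

David and Semmes \cite{DS93} characterized BPLG by big projections together with a flatness condition, and Orponen \cite{Or} characterized it by projections alone. Hrycak's example, described in \cite{Az}, is uniformly rectifiable but has only small projections. We use it as a building block.

The method belongs to a line of arguments that work near a point of almost maximal stretch; see \cite{P,BK,LP}. The idea behind Lemma \ref{l:strips}, which is to test a lexicographically maximal gradient against two crossing families of strips of very different widths, is one we recall from the recent solution of the Lang--Plaut problem \cite{OAI}. There the conclusion is that a map fails to be an embedding. Here we need the stronger conclusion that it is linear, and for Theorem IV the strips must be wired together inside $\bR^3$ itself. No result of these papers is used in our proofs.

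\subsection{Organization of paper}
Section \ref{s:non} explains why the obvious candidates fail, and records what we need about Hrycak's set. Section \ref{s:prelim} proves the lemma on strips. Theorem IV is proved in Section \ref{s:IV}, and Theorems I and II are deduced from it in Section \ref{s:I-II}. Theorem III is proved in Section \ref{s:III}, which does not depend on Sections \ref{s:IV} and \ref{s:I-II}.

\section{Some non-examples}\label{s:non}

\subsection{Maps that leave room}
Suppose $f:\bR^3\to\bR^{D-3}\subset\bR^D$ is Lipschitz. Then $x\mapsto(f(x),\ve x)$ is bi-Lipschitz. If $f$ is itself bi-Lipschitz, straight line homotopies join $(f,0)$ to $(f,x)$ to $(0,x)$ through bi-Lipschitz embeddings. So an example for Theorem I or II has to occupy nearly all of the target, and a new one is needed for each $D$.

\subsection{Hrycak's example}
The version of Hrycak's set in \cite{Az} embeds bi-Lipschitzly into a line, so its small projections are a feature of how it sits in the plane. In Section \ref{s:III} we will surround such sets with enough structure that they cannot be straightened.

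Call a compact set $X\subset\bR^2$ \emph{regular up to scale} $\rho$ if $\cH^1(X\cap B(q,r))\lesssim r$ for all discs, and if for $q\in X$ and $r\leq\rho$ some curve of length $\lesssim r$ meets $X\cap B(q,r)$ in length $\gtrsim r$.

\begin{lemma}[Hrycak]\label{l:hrycak}
For each integer $m\geq10$ there are $\eta_m\in(0,1)$ and a finite union $Y_m\subset B(0,1)$ of horizontal segments, regular up to scale $1$ with constants independent of $m$, such that for every linear $\phi:\bR^2\to\bR$ of norm at most $1$, the $\eta_m$-neighborhood of $\phi(Y_m)$ has length $\lesssim1/m$.
\end{lemma}

\begin{proof}
Put $\vartheta=\pi/m$ and $\ell_i=(10m)^{-i}$. Generation $0$ is the horizontal unit segment centered at $0$. To pass to the next generation, cut each segment into $10m$ equal pieces and rotate each piece by $\vartheta$ about its midpoint. Let $Y_m$ be generation $m$. Its segments are horizontal.

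The descendants of a segment of generation $i$ lie within $\vartheta\ell_{i+1}$ of it, and those in $Y_m$ have total length $\ell_i$. Siblings of generation $i$ lie on lines at distance at least $\ell_i\sin\vartheta\geq20\ell_{i+1}$. Hence descendants of distinct segments of generation $i$ are more than $2\ell_{i+1}$ apart. A disc of radius $r\in(\ell_{i+1},\ell_i]$ therefore meets descendants of $O(1)$ segments of generation $i$, and of $O(r/\ell_{i+1})$ segments of generation $i+1$. A disc of radius at most $\ell_m$ meets $O(1)$ segments of $Y_m$. This gives the upper bound on length.

At each rotation, join the new endpoints of a piece to its old ones. This adds at most $\vartheta$ times the length of the piece. So the descendants in $Y_m$ of a run of consecutive pieces lie on a curve at most $1+\pi$ times as long as the run. Runs of length comparable to $r/4$ give the second regularity condition; for $r\leq4\ell_m$ use a segment of $Y_m$ itself.

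Finally, for some $i<m$ the direction of generation $i$ is within $\vartheta$ of the kernel of $\phi$. Then $\phi(Y_m)$ is covered by $1/\ell_i$ intervals of length $3\vartheta\ell_i$. Take $\eta_m=\ell_m/m$.
\end{proof}

\section{Notation and preliminaries}\label{s:prelim}

\subsection{Means of derivatives}
We write $\fint$ for a mean and $\bE$ for an expectation. For a map into $\bR^k$ depending on $y\in\bR^2$, and perhaps on other variables, $\nabla g=(\partial_1g,\partial_2g)\in\bR^k\times\bR^k$ is the gradient in $y$. For $A=(A_1,A_2)\in\bR^k\times\bR^k$ we put $Ay=y_1A_1+y_2A_2$.

If $\varphi$ is Lipschitz on $[s,s']\times J$, the mean of its derivative in the first variable is $(s'-s)^{-1}\fint_J(\varphi(s',\cdot)-\varphi(s,\cdot))$. We will often use two consequences.
\begin{itemize}
\item[(M1)] If $\varphi$ is changed by at most $H$ at every point, this mean changes by at most $2H/(s'-s)$.
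\item[(M2)] Let $\varphi$ be $1$-Lipschitz and let $J$ be tiled by translates of a set of diameter $d$. If $J$ is replaced by a subset of positive measure that is periodic for this tiling, the mean changes by at most $2d/(s'-s)$.
\end{itemize}

\subsection{Extremal gradients}
Let $\Sigma\subset\bR^k\times\bR^k$ be compact and nonempty. Among the $A\in\Sigma$ with $|A_1|$ maximal, choose one with $|A_2|$ maximal. We call it \emph{extremal}. For the rest of this section $\Sigma$ and $A$ are fixed, and constants may depend on them.

\begin{lemma}\label{l:extremal}
For each $\eta>0$ there is $\delta>0$ such that every $\Sigma$-valued random variable $G$ satisfies:
\begin{enumerate}[(i)]
\item if $|\bE G_1-A_1|\leq\delta$ then $\bE|G_1-A_1|\leq\eta$;
\item if $|\bE G-A|\leq\delta$ then $\bE|G_2-A_2|\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By weak compactness of probability measures on $\Sigma$, it suffices to treat $\delta=\eta=0$. If $\bE G_1=A_1$ then $\bE|G_1-A_1|^2=\bE|G_1|^2-|A_1|^2\leq0$. So $G_1=A_1$ almost surely, and therefore $|G_2|\leq|A_2|$ almost surely. If also $\bE G_2=A_2$, the same computation gives $G_2=A_2$.
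\end{proof}

\subsection{Rows and columns}\label{ss:rows}
Let $N\geq1$, let $\lambda_1\geq\lambda_2$ be positive multiples of $4$, and let $\ell$ be a multiple of $N\lambda_1\lambda_2$. Put $S=[0,\ell]^2$. For $1\leq a\leq N$ let $I_a=[a-\frac34,a-\frac14]+N\bZ$, and define the \emph{rows} and \emph{columns}
\[
R_a=\{y\in S:y_2\in\lambda_2I_a\},\qquad C_a=\{y\in S:y_1\in\lambda_1I_a\}.
\]
The square $S$ is tiled by $N\lambda_1\times N\lambda_2$ rectangles, which we call \emph{cells}.

\begin{lemma}\label{l:strips}
Fix $N$, $\lambda_2$, $H>0$ and $0<\eta<1$. For every sufficiently large $\lambda_1$ there is $\delta>0$ with the following property. Let $\ell\geq1/\delta$, and let
\[
g_0:S\to\bR^k,\qquad\alpha:R_a\to\bR^k,\qquad\beta:C_b\to\bR^k
\]
be $1$-Lipschitz maps depending on a point of a finite probability space. Suppose that $|\alpha-g_0|\leq H$ and $|\beta-g_0|\leq H$, that $\nabla\alpha,\nabla\beta\in\Sigma$ almost everywhere, and that $|\bE\fint_S\nabla g_0-A|\leq\delta$. Then
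\begin{equation}\label{e:strips}
\bE\fint_{R_a}|\partial_1\alpha-A_1|\leq\frac\eta{\lambda_1},\qquad
\bE\fint_{C_b}|\partial_2\beta-A_2|\leq\frac\eta{\lambda_2}.
\end{equation}
\end{lemma}

\begin{proof}
By (M1) and (M2),
\begin{equation}\label{e:long}
\Big|\fint_{R_a}\partial_1\alpha-\fint_S\partial_1g_0\Big|+\Big|\fint_{C_b}\partial_2\beta-\fint_S\partial_2g_0\Big|\leq\frac{4(H+N\lambda_1)}{\ell}.
\end{equation}
Each component of $C_b$ has width $\lambda_1/2$. On it, pass from $\beta$ to $g_0$ by (M1), restrict to $R_a$ by (M2), and pass to $\alpha$ by (M1). This gives
\begin{equation}\label{e:across}
\Big|\fint_{C_b}\partial_1\beta-\fint_{R_a\cap C_b}\partial_1\alpha\Big|\leq\frac{8H+4N\lambda_2}{\lambda_1}.
\end{equation}

Let $\delta'$ be given by Lemma \ref{l:extremal} for $\eta/\lambda_2$, and require $(8H+4N\lambda_2+2N)/\lambda_1\leq\delta'/2$. Now take $\delta$ small, depending on $\lambda_1$. By \eqref{e:long}, Lemma \ref{l:extremal}(i) applies to $\nabla\alpha$ at a random point of $R_a$, and gives the first inequality in \eqref{e:strips}. Since $R_a\cap C_b$ is a fraction $1/(2N)$ of $R_a$, it follows that $|\bE\fint_{R_a\cap C_b}\partial_1\alpha-A_1|\leq2N/\lambda_1$. With \eqref{e:long} and \eqref{e:across} we get $|\bE\fint_{C_b}\nabla\beta-A|\leq\delta'$. Lemma \ref{l:extremal}(ii) gives the second inequality.
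\end{proof}

Choose a cell, with lower left corner $y^0$, and a point $\xi\in[\frac14,\frac34]^2$, uniformly at random. Let $\gamma_a\subset R_a$ be the segment crossing the cell on the line $y_2=y_2^0+\lambda_2(a-\xi_2)$. Let $\gamma'_b\subset C_b$ be the one on the line $y_1=y_1^0+\lambda_1(b-\xi_1)$. We call these the \emph{random segments}. They have lengths $N\lambda_1$ and $N\lambda_2$, so \eqref{e:strips} and Fubini's theorem give
\begin{equation}\label{e:osc}
\bE\osc_{\gamma_a}(\alpha-Ay)\leq N\eta,\qquad\bE\osc_{\gamma_b'}(\beta-Ay)\leq N\eta .
\end{equation}

\section{Simultaneous linearization - Theorem IV}\label{s:IV}

The plan is to wire an arbitrary finite graph into $\bR^3$. Each vertex $a$ is represented by a connected network, consisting of a vertical pillar and some horizontal strips, on which $u$ takes a constant value $z_a$. Each edge is represented by two strips passing one above the other. We will find a copy of this wiring on which $g$, minus a linear map, is almost constant on each network. Then $g$ is a function of the value of $u$, and that function can be differentiated.

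\subsection{The model cube}
Put $\ve'=\ve/10$. A \emph{graph} consists of points $z_1,\dots,z_N\in\bQ^p$ and edges $e=1,\dots,M$. An edge has two indices $a_e,b_e$ and a positive integer $t_e$, with
\[
v_e:=(z_{b_e}-z_{a_e})/t_e\in V .
\]
We require that every index occur as some $a_e$ and as some $b_e$. Set $Z=\max|z_a|+K\max t_e$, fix an integer $h\geq10Z/\ve'$, and put $H=(M+1)h$.

A \emph{parameter set} is a tuple $(\lambda_1,\lambda_2,\ell,\mu)$ as in Section \ref{ss:rows}, where $\lambda_2\geq h$, $H$ divides $\ell$, and $\mu\leq\sigma$ is the reciprocal of an integer. The \emph{model cube} is $Q^*=[-h,\ell+h]^3$, and its \emph{core} is $[0,\ell]^3$. For $0\leq j<\ell/H$ put $t_{j,e}=jH+eh$. We use the following subsets of the core.
\begin{itemize}
\item The \emph{lower plates} are the components of the sets $R_{a_e}\times\{t_{j,e}\}$, and carry the label $a_e$. The \emph{upper plates} are the components of $C_{b_e}\times\{t_{j,e}+t_e\}$, and carry the label $b_e$.
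\item The \emph{box} over a plate $\Pi\times\{t\}$ is $\Pi\times[t,t+\mu]$. It has the same label.
\item The \emph{pillars} with label $a$ are the components of $(R_a\cap C_a)\times[0,\ell]$.
\item The \emph{inner cubes} are the cubes of the grid $\mu\bZ^3$ that lie in a pillar but not in a box.
\end{itemize}
Let $\chi_e(y)=\max\big(0,\,1-4\dist(y,R_{a_e}\cap C_{b_e})/\lambda_2\big)$, and define
\[
\cT(y,t)=\sum_{j,e}t_e\,\tau_{v_e,\chi_e(y)}\Big(\frac{t-t_{j,e}}{t_e}\Big).
\]
For each $y$ this is a string in $t$. The map $\cT$ is supported in the core, is bounded by $Z$, and is $4Z/\lambda_2$-Lipschitz in $y$. It vanishes on the lower boxes by (P2). It also vanishes on the pillars, since $\chi_e=0$ there if $a_e\neq b_e$, while $v_e=0$ if $a_e=b_e$.

\begin{lemma}\label{l:U}
There is an $\ve'$-Lipschitz map $U_0:\bR^3\to\bR^p$, vanishing outside the interior of $Q^*$, such that $U=U_0+\cT$ equals $z_a$ on all boxes and pillars with label $a$. Moreover $|U(x)|\leq2\ve'\dist(x,\partial Q^*)$.
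\end{lemma}

\begin{proof}
The requirements prescribe $U_0$ on a closed set, with values of norm at most $Z$. By Kirszbraun's theorem it suffices to check the Lipschitz bound on that set. Pairs of points at distance at least $h/2$ cause no difficulty, because $4Z/h\leq\ve'$.

Consider a closer pair in the core, and suppose first that it does not consist of a point of a lower box and a point of an upper box. Then the two points have the same label, so $U_0$ differs between them exactly as $-\cT$ does. On an upper box, $\cT=t_e\tau_{v_e,\chi_e(y)}(1)$ does not depend on $t$ and vanishes on the pillars. So the bound follows from $4Z/\lambda_2\leq\ve'$.

In the remaining case the two boxes belong to the same pair $(j,e)$. On the lower one $U_0=z_{a_e}$. On the upper one
\[
U_0(y,t)=z_{a_e}+t_e\big(\tau_{v_e,1}(1)-\tau_{v_e,\chi_e(y)}(1)\big).
\]
The difference is at most $(4Z/\lambda_2)\dist(y,R_{a_e}\cap C_{b_e})$. For $y\in C_{b_e}$ this distance equals $\dist(y,R_{a_e})$, which is at most the distance between the two points.

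The last claim holds because $\cT$ is supported in the core and $Z\leq\ve'h$.
\end{proof}

Fix one such $U$ for each graph and each parameter set.

\subsection{Planting}
A \emph{block} is a graph together with a finite sequence of parameter sets. To \emph{plant} it in a cube $Q$, let $\varsigma$ be the dilation and translation, of ratio $r$, taking the model cube of the first parameter set onto $Q$. Put $U_Q=rU\circ\varsigma^{-1}$, and use $\varsigma$ to transfer the plates, boxes and inner cubes to $Q$. If further parameter sets remain, delete the first and plant the shortened block in every inner cube of $Q$.

There are countably many blocks. List them in a sequence in which each occurs infinitely often. To \emph{fill} a box $\Pi\times[t,t+d]$, do the following for every $n\geq1$: tile the slab $\Pi\times[t+2^{-n}d,\,t+2^{1-n}d]$ by cubes of side $2^{-n}d$, and plant the $n$th block in each of them.

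Fill the box $[0,1]^3$ over the plate $[0,1]^2\times\{0\}$, then fill all the new boxes, and continue indefinitely. Let $\cQ$ be the family of all cubes $Q$ for which some $U_Q$ has been defined. Any two of them are nested or have disjoint interiors. If $Q'\subsetneq Q$, then $Q'$ lies in a box or an inner cube of $Q$. Consequently $U_Q$ is constant on $Q'$, the interior of $Q'$ misses the plates of $Q$, and
\[
\dist(x,\partial Q')\leq\tfrac12\dist(x,\partial Q)\qquad\text{for }x\in Q' .
\]
By Lemma \ref{l:U},
\begin{equation}\label{e:tail}
\sum_{Q'\in\cQ,\ Q'\subseteq Q}|U_{Q'}(x)|\leq4\ve'\dist(x,\partial Q)\qquad\text{for }x\in Q\in\cQ .
\end{equation}
Define $u=\sum_{Q\in\cQ}U_Q$. Observe that
\begin{equation}\label{e:onplates}
u-U_Q\text{ is constant on the union of the plates of }Q .
\end{equation}

\begin{proof}[Proof of Theorem IV (i)]
Let $x\neq x'$. By \eqref{e:tail}, the cubes whose interior contains exactly one of the two points contribute at most $8\ve'|x-x'|$ to $u(x')-u(x)$. Among the cubes whose interior contains both, if there are any, only the smallest contributes. Its contribution is within $2\ve'|x-x'|$ of $\tau(t')-\tau(t)$, where $\tau$ is a rescaled copy of $\cT(y,\cdot)$. This proves (i). Since strings are $K$-Lipschitz, it also shows that $u$ is Lipschitz.
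\end{proof}

\subsection{Rigidity on one graph}
Let $g:\bR^3\to\bR^k$ be Lipschitz. We may assume $\Lip(g)\leq1$. Write $\cD=\cD(u,g)$. Let $\Sigma$ be the closure of the set of means $\fint_{S'}\nabla g$, where $S'$ ranges over all axis-parallel squares in all plates of the construction. By Lebesgue's differentiation theorem, $\nabla g\in\Sigma$ almost everywhere on each plate. Let $A\in\Sigma$ be extremal.

\begin{proposition}\label{p:graph}
For every graph and every $\rho\geq1$ there are $c,F_1,\dots,F_N\in\bR^k$, with $|c|\leq1$, such that the following holds. For each edge $e$ and each $y\in\bR^2$ with $|y|\leq\rho$ there is $w\in\bR^k$ with
\[
\big((y,t_e),\,z_{b_e}-z_{a_e},\,w\big)\in\cD,\qquad
\big|w-(Ay+t_ec+F_{b_e}-F_{a_e})\big|\leq1/\rho .
\]
\end{proposition}

\begin{proof}
{\bf Step 1: choice of a block.} Put $\eta=1/(12\rho MN)$. Choose $T$ with $NH\sqrt{2/T}\leq1/(6\rho)$, and then $\mu$ very small in terms of $T$, $\rho$ and the graph. We choose $T$ parameter sets in reverse order, starting from $\delta_{T+1}=1$. Given $\delta_{i+1}$, take
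\[
\lambda_2\geq\max\big(h,\ 4\rho,\ 8(H+N)/\delta_{i+1}\big).
\]
Take $\lambda_1$ and $\delta$ from Lemma \ref{l:strips}, and set $\delta_i=\delta/2$. Finally take $\ell\geq1/\delta$ so large that $(N\lambda_1+H)/\ell$ is very small compared with $\delta_i$ and $1/T$. This defines the $i$th parameter set.

Choose a square $S'$ in some plate with $|\fint_{S'}\nabla g-A|\leq\delta_1/2$. Our block is planted in arbitrarily thin slabs above this plate. Fix one such slab and let $\cQ_1$ consist of its cubes that lie over $S'$. For $1\leq i\leq T$ let $\cQ_{i+1}$ consist of the inner cubes of the cubes in $\cQ_i$. Put
\[
G_i=\bE_{Q\in\cQ_i}\fint_Q\nabla g,\qquad c_Q=\fint_Q\partial_tg .
\]
By (M1), $|G_1-A|\leq\delta_1$ if the slab is thin enough.

\medskip
{\bf Step 2: the horizontal directions.} Suppose $|G_i-A|\leq\delta_i$ for some $i\leq T$. Identify each $Q\in\cQ_i$ with the model cube, replacing $g$ by $r^{-1}g\circ\varsigma$. This does not change derivatives. Choose $(Q,j)$ uniformly at random, and set
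\[
g_0=g(\cdot,jH),\qquad\alpha_e=g(\cdot,t_{j,e})|_{R_{a_e}},\qquad\beta_e=g(\cdot,t_{j,e}+t_e)|_{C_{b_e}} .
\]
By (M1), and because the core fills all but a fraction $O(h/\ell)$ of $Q^*$, we have $|\bE\fint_S\nabla g_0-G_i|\lesssim H/\ell$. So Lemma \ref{l:strips} applies, and \eqref{e:strips} and \eqref{e:osc} hold for all $\alpha_e$ and $\beta_e$.

Now $G_{i+1}$ is an average of the quantities $\bE\fint_{R_a\cap C_a}\nabla g(\cdot,jH+s)$ over indices $a$ and heights $s\in[0,H]$. Given $a$, choose edges with $a_e=a$ and $b_{e'}=a$. By (M1) and \eqref{e:strips}, comparison with $\alpha_e$ puts the first component within $(4H+2N)/\lambda_1$ of $A_1$. Comparison with $\beta_{e'}$ puts the second within $(4H+2N)/\lambda_2$ of $A_2$. Hence $|G_{i+1}-A|\leq\delta_{i+1}$. By induction, \eqref{e:osc} holds at every stage $i\leq T$.

\medskip
{\bf Step 3: the vertical direction.} Let $Q\in\cQ_i$. The average of $c_{Q'}$ over the inner cubes $Q'$ of $Q$ is the mean of $\partial_tg$ over the pillars with the boxes removed. The boxes occupy a fraction at most $2M\mu/H\leq2\mu$ of each pillar. By (M2), this average differs from $c_Q$ by $O((N\lambda_1+h)/\ell+\mu)$, which is at most $1/(2T)$. Therefore, for a random $Q\in\cQ_i$ and a random inner cube $Q'$ of $Q$,
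\[
\bE|c_{Q'}|^2-\bE|c_Q|^2\geq\bE|c_{Q'}-c_Q|^2-\frac1T .
\]
Sum over $1\leq i\leq T$. The left side telescopes and $|c_Q|\leq1$, so for some $i$
\begin{equation}\label{e:vertical}
\bE|c_{Q'}-c_Q|\leq\sqrt{2/T}.
\end{equation}
Fix this $i$.

\medskip
{\bf Step 4: choice of a wiring.} Choose $(Q,j)$ and the random segments independently. In model coordinates put $\tilde g(y,t)=g(y,t)-Ay-tc_Q$, and let $y^{a,b}$ be the point where $\gamma_a$ meets $\gamma_b'$. Consider the $2M+N$ segments
\[
\gamma_{a_e}\times\{t_{j,e}\},\qquad\gamma'_{b_e}\times\{t_{j,e}+t_e\},\qquad\{y^{a,a}\}\times[jH,(j+1)H].
\]
By \eqref{e:osc}, the expected oscillation of $\tilde g$ on each horizontal one is at most $N\eta$.

A vertical segment runs through a stack of $H/\mu$ grid cubes, all but at most $2M$ of which are inner. The means of $\tilde g$ over the top and bottom faces of an inner cube $Q'$ differ by $\mu(c_{Q'}-c_Q)$. Since $\Lip(\tilde g)\lesssim1$, the oscillation on the segment is at most
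\[
\mu\sum|c_{Q'}-c_Q|+O(M\mu),
\]
where the sum is over the inner cubes of the stack. Every inner cube is equally likely to lie in one of the $N$ stacks. By \eqref{e:vertical}, the expected sum of all $2M+N$ oscillations is therefore at most
\[
2MN\eta+NH\sqrt{2/T}+O(MN\mu)\leq\frac1{2\rho}.
\]
Fix an outcome for which the sum is at most $1/(2\rho)$. Put $c=c_Q$ and $F_a=\tilde g(y^{a,a},jH)$. Each horizontal segment meets the vertical segment with the same label $a$, so $|\tilde g-F_a|\leq1/(2\rho)$ on it.

Given $e$ and $|y|\leq\rho\leq\lambda_2/4$, write $y^*=y^{a_e,b_e}$. The points
\[
x=\big(y^*-(y_1,0),\ t_{j,e}\big),\qquad x'=\big(y^*+(0,y_2),\ t_{j,e}+t_e\big)
\]
lie on the two horizontal segments of $e$, and $x'-x=(y,t_e)$. By \eqref{e:onplates}, the increment of $u$ between them, in model coordinates, is $z_{b_e}-z_{a_e}$. Take $w=g(x')-g(x)$. Since $\cD$ is a cone, the change of coordinates is harmless.
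\end{proof}

\subsection{Proof of Theorem IV (ii)}
Call $(z,z',t)\in\bR^p\times\bR^p\times(0,\infty)$ \emph{allowed} if $(z'-z)/t\in V$. Enumerate the allowed triples with rational entries. Take the first $n$ of them, and add a loop $(z,z,1)$ at $0$ and at each point that occurs. After multiplication by a common denominator $q$ they form a graph. Apply Proposition \ref{p:graph} with $\rho=qn$, divide by $q$, and subtract a constant from the $F_a$ so that the value at $0$ is $0$.

Every $(x,v,w)\in\cD$ has $|w|\leq|x|$. Taking $y=0$, the values at the two ends of an edge $(z,z',t)$ therefore differ by at most $2t+1/n$. For each $z$ the triple $(0,z,t)$ is allowed when $t$ is large, so the values at $z$ stay bounded as $n\to\infty$. A diagonal subsequence gives $c\in\bR^k$ and $F:\bQ^p\to\bR^k$ such that
\begin{equation}\label{e:F}
\big((y,t),\ z'-z,\ Ay+tc+F(z')-F(z)\big)\in\cD
\end{equation}
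for all allowed rational triples and all $y\in\bR^2$.

In particular $|F(z')-F(z)|\leq2t$ for these triples. As $V$ contains a ball around $0$, the map $F$ is Lipschitz, and it extends to $\bR^p$. As $V$ is open and $\cD$ is closed, \eqref{e:F} holds for all allowed triples.

By Rademacher's theorem, $F$ is differentiable at some point $z$. In \eqref{e:F} take $z'=z+tv$, replace $y$ by $ty$, divide by $t$, and let $t\to0$. We obtain (ii) with $\Lambda(y,v)=Ay+c+DF(z)v$. \qed

\section{Proofs of Theorems I and II}\label{s:I-II}

\subsection{Proof of Theorem I}
Choose $\kappa<\kappa'<1$, and then $\sigma,\ve\in(0,\frac12)$ with $\kappa'/(1-\sigma)+\ve\leq1$. Let $V\subset\bR^D$ be the open ball of radius $\kappa'$ about $0$. Let $\phi$ equal $0$ outside $(\sigma,2+\sigma)$, equal $1$ on $[1,1+\sigma]$, and be affine in between. Then $\tau_{v,\theta}=\theta\phi v$ is a system of profiles whose strings are $\kappa'/(1-\sigma)$-Lipschitz. Let $f=u$ be given by Theorem IV. By part (i) it is $1$-Lipschitz.

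Let $g:\bR^3\to\bR^D$ be $\kappa$-Lipschitz, and take $\Lambda$ from part (ii). Then $|\Lambda(0,v)|\leq\kappa$ for $v\in V$. By Brouwer's theorem the map $v\mapsto-\Lambda(0,v)$ has a fixed point $v$ in $B(0,\kappa)$. Thus $((0,0,1),v,-v)\in\cD(f,g)$, which says that some difference quotients of $f+g$ tend to $0$. \qed

\subsection{Proof of Theorem II}
Let $p=D-2\geq2$ and let $\omega$ be the first basis vector of $\bR^p$, so that $f_0(y,t)=(y,t\omega)$. Put
\[
\Omega=\Big\{\zeta\in\bR^p:\frac1{2L}<|\zeta|<2L\Big\},\qquad V=\Omega-\omega .
\]

\noindent{\bf The embedding.} Since $p\geq2$, each $v\in V$ admits a smooth path $\gamma:[0,1]\to\Omega$ from $\omega$ to $\omega+v$ with speed $\lesssim_L1$. Take it constant if $v=0$. Fix a smooth function $\psi$ equal to $1$ on $B(0,1/(8L))$ and supported in $B(0,1/(4L))$. Let $\Phi_{v,\theta}$ be the flow, from time $0$ to time $\theta$, of the vector field $\psi(\zeta-\gamma(\theta))\gamma'(\theta)$.

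These maps are $L_1$-bi-Lipschitz, with $L_1$ independent of $v$ and $\theta$. Each is the identity on $B(0,1/(4L))$ and outside $B(0,3L)$, and is the translation by $\gamma(\theta)-\omega$ on $B(\omega,1/(8L))$. Hence
\[
\tau_{v,\theta}(s)=\Phi_{v,\theta}(s\omega)-s\omega
\]
is a system of profiles, with some $K\geq3L$ and $\sigma=1/(8L)$.

If $\tau$ is a string, then $t\mapsto t\omega+\tau(t)$ is the restriction to a line of a homeomorphism of $\bR^p$ made of rescaled copies of the $\Phi_{v,\theta}$ supported in disjoint balls. It is therefore $L_1$-bi-Lipschitz. Take $u$ from Theorem IV with $\ve=1/(2L_1)$, and set
\[
f(y,t)=\big(y,\ t\omega+u(y,t)\big).
\]
By part (i), $f$ is bi-Lipschitz.

\medskip
\noindent{\bf Linearizing a chain.} Suppose $f_0,\dots,f_J=f$ is a sequence as in the theorem. Apply part (ii) to the single map $g=(f_0,\dots,f_J)$, and substitute $\zeta=\omega+v$. We get affine maps $\Lambda_i:\bR^2\times\bR^p\to\bR^D$, one for each $f_i$. Closed homogeneous relations between increments pass to $\cD(u,g)$. So, for some $c>0$,
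\begin{equation}\label{e:chain}
|\Lambda_i(y,\zeta)|\geq c\,|(y,1)|,\qquad L^{-1}|\Lambda_i|\leq|\Lambda_{i+1}|\leq L|\Lambda_i|\qquad\text{on }\bR^2\times\overline\Omega,
\end{equation}
while $\Lambda_0(y,\zeta)=(y,\omega)$ and $\Lambda_J(y,\zeta)=(y,\zeta)$.

Call $\Lambda_i$ \emph{linked} if it has a zero $(y_0,\zeta_0)$ with $|\zeta_0|<1/(2L)$. Then $\Lambda_J$ is linked and $\Lambda_0$ is not. The following claim gives a contradiction.

\medskip
\noindent{\bf Claim:} if $\Lambda_{i+1}$ is linked, so is $\Lambda_i$.

\medskip
Let $w_0=(y_0,\zeta_0)$ be such a zero of $\Lambda_{i+1}$. For any $w=(y,\zeta)$ with $|\zeta|=2L$, let $w'=(y',\zeta')$ be a point of the segment $[w_0,w]$ with $|\zeta'|=1/(2L)$. Then
\[
\frac{|\Lambda_{i+1}(w')|}{|\Lambda_{i+1}(w)|}=\frac{|\zeta'-\zeta_0|}{|\zeta-\zeta_0|}\leq\frac2{4L^2-1}\leq\frac{2}{3L^2}.
\]
By \eqref{e:chain}, $|\Lambda_i(w')|<|\Lambda_i(w)|$.

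Also by \eqref{e:chain}, the linear part of $\Lambda_i$ is injective on $\bR^2\times\{0\}$. So $|\Lambda_i|$ attains its minimum on the cylinder $\bR^2\times B(0,2L)$, and we have just seen that no minimizer lies on the boundary. A nonzero vector in the kernel of the linear part would have a nonzero $\zeta$-component, and would carry a minimizer to the boundary. Thus the linear part is injective. Since $2+p=D$, the map $\Lambda_i$ is open, and so the minimum is $0$. By \eqref{e:chain} this zero is not in $\bR^2\times\overline\Omega$. Hence $\Lambda_i$ is linked. \qed

\section{Proof of Theorem III}\label{s:III}

Write points of $\bR^4$ as $(y,q)\in\bR^2\times\bR^2$. We will place Hrycak sets over the rows and probes over the columns. Rigidity along both families forces $g$ to agree, on all the Hrycak sets at once, with a single Lipschitz function of $q$. That function is almost affine near one of them.

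\subsection{Gadgets}
Fix integers $k\geq1$ and $m\geq10$, and let $Y_m$ and $\eta_m$ be as in Lemma \ref{l:hrycak}. By Rademacher's theorem, each $\sqrt k$-Lipschitz map $F:\bR^2\to\bR^k$ is, on some disc $B(q,s)\subset B(0,1)$, strictly within $\eta_ms$ of a $\sqrt k$-Lipschitz affine map. This is an open condition on $F$, unaffected by adding constants. By the Arzel\`a--Ascoli theorem, finitely many discs $B(q_a,s_a)$ serve for all such $F$.

Put $\eta=\eta_m\min_as_a$, and choose a finite $\eta$-dense set $\{q_b'\}$ in $B(0,1)$. By repeating entries we may index both lists by $1,\dots,N$, with $N\geq2$. With $J=[0,1]\times\{0\}$, define the \emph{cross-sections}
\[
X_a=(q_a+s_aY_m)\cup\big(q_a+(4s_a,0)+J\big),\qquad X_b'=q_b'+J .
\]
They are finite unions of horizontal segments in $B(0,6)$, regular up to scale $1$ with absolute constants. In $X_a$, \emph{mark} a finite $\eta$-dense subset of $q_a+s_aY_m$. In $X_b'$, mark the point $q_b'$. Fix these choices once for each $(k,m)$.

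Take $\lambda_2=8$ and any $\lambda_1,\ell$ as in Section \ref{ss:rows}. The \emph{gadget} with data $(k,m,\lambda_1,\ell)$ is
\[
\bigcup_{a=1}^N(R_a\times X_a)\cup(C_a\times X_a').
\]
A \emph{sheet} is a component of a row or column times the corresponding cross-section. A \emph{plate} is such a component times one of its marked points. There are countably many gadgets.

\subsection{The set $E$}
To plant a gadget over a plate $\Pi\times\{q\}$ at scale $\rho$, dilate it by $\rho$ and place a copy over each square of the grid $\rho\ell\bZ^2$ contained in $\Pi$. Translate the copies so that the origin of the second factor goes to $q+(0,40\rho)$. The union of the copies is a \emph{layer} $\cL$, with scale $\rho$, precision $\eta\rho$, and disc
\[
\Delta(\cL)=B\big(q+(0,40\rho),\,10\rho\big).
\]
It has finitely many plates, and over each $y$ it has at most two cross-sections.

The initial layer is the single sheet $[0,1]^2\times J$. It has one plate $[0,1]^2\times\{0\}$, scale and precision $1$, and disc $B(0,10)$. Given a layer $\cL$ of scale $\rho$, plant every gadget infinitely many times over each plate of $\cL$. The new layers are the \emph{children} of $\cL$. Choose their scales to be distinct numbers of the form $10^{-n}\rho$, $n\geq1$, so small that their doubled discs $2\Delta(\cL')$
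\begin{itemize}
\item are pairwise disjoint and lie in $\Delta(\cL)$;
\item miss all cross-sections of $\cL$;
\item lie within the precision of $\cL$ of the corresponding marked point.
\end{itemize}
This is possible because, near a marked point, all cross-sections of $\cL$ lie on the horizontal line through it. Repeat indefinitely. Let $E_0$ be the union of all layers and let $E$ be its closure.

\begin{lemma}
The set $E$ is $3$-dimensional and uniformly rectifiable.
\end{lemma}

\begin{proof}
Fix $y$, and let $E_y=\{q:(y,q)\in E_0\}$. The scales of the children of a layer of scale $\rho$ sum to at most $\rho/9$. So that layer and its descendants contribute length $\lesssim\rho$ to $E_y$.

Let $B$ be a disc of radius $r\leq1$ that meets $E_y$, and let $\cL$ be the last layer with $B\subset2\Delta(\cL)$. Only $\cL$ and its descendants contribute to $E_y\cap B$, and $\cL$ itself contributes $\lesssim r$. A child whose disc meets $B$ has scale at most $r/5$, since otherwise its doubled disc would contain $B$. The scales of these children are distinct powers of $10$, so they sum to $\lesssim r$. Hence $\cH^1(E_y\cap B)\lesssim r$. Integrating in $y$ gives $\cH^3(E_0\cap B(x,r))\lesssim r^3$.

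Next let $x\in E_0$ and $r\leq1$. Pass through the ancestors of the layer of $x$ until reaching one of scale at least $r$. This yields a sheet of scale at least $r$ within distance $O(r)$ of $x$. The sheet is the product of a rectangle with sides at least $r$ and a set that is regular up to scale $r$. So a ball of radius $O(r)$ about $x$ contains a subset of $E_0$ of measure $\gtrsim r^3$ lying in an $O(1)$-Lipschitz image of $[0,r]^3$.

Thus $\cH^3|_{E_0}$ is a $3$-regular measure with support $E$. It follows that $E$ is Ahlfors-David regular, and the pieces just found show that it is uniformly rectifiable.
\end{proof}

\subsection{Finding a ball with small projections}
Let $g:E\to\bR^k$ be Lipschitz. We may assume $\Lip(g)\leq1$. Let $\Sigma$ be the closure of the set of means of $\nabla g$ over axis-parallel squares in plates, and let $A\in\Sigma$ be extremal. Fix a large $m$, and take $N$, $\eta$ and the cross-sections belonging to $(k,m)$.

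\medskip
\noindent{\bf Step 1: rigidity.} Let $\eta'>0$ be very small in terms of $\eta$, $N$ and the number of marked points. Apply Lemma \ref{l:strips} with $\lambda_2=8$, $H=50$ and $\eta'$ in place of $\eta$. This determines $\lambda_1$ and $\ell$, and hence a gadget, as well as a tolerance $\delta_0$.

Choose a square $S'$ in some plate on which the mean of $\nabla g$ is within $\delta_0/2$ of $A$. Choose a layer made of this gadget, planted over this plate at a very small scale, and pick one of its copies over $S'$ at random. Work in the coordinates of the gadget, rescaling $g$ accordingly. The maps
\[
g_0=g\big(\cdot,(0,-40)\big),\qquad\alpha=g(\cdot,q)|_{R_a}\ \ (q\text{ marked in }X_a),\qquad\beta=g(\cdot,q_b')|_{C_b}
\]
satisfy the hypotheses of the lemma. Put $\tilde g(y,q)=g(y,q)-Ay$. By \eqref{e:strips} and \eqref{e:osc}, some copy, some cell $\Gamma$ and some segments $\gamma_b'$ in $\Gamma$ satisfy
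\[
\int_{R_a\cap\Gamma}|\partial_1\tilde g(\cdot,q)|\leq\eta^2,\qquad\osc_{\gamma_b'}\tilde g(\cdot,q_b')\leq\eta
\]
for all $a$, all marked $q\in X_a$, and all $b$.

Every horizontal segment crossing $R_a\cap\Gamma$ is within $\eta$ of one along which $|\partial_1\tilde g(\cdot,q)|$ has integral at most $\eta$. So $\tilde g(\cdot,q)$ has oscillation $\lesssim\eta$ on every such segment.

\medskip
\noindent{\bf Step 2: a function of $q$ alone.} Let $F_b$ be a value of $\tilde g(\cdot,q_b')$ on $\gamma_b'$. Given $y\in R_a\cap\Gamma$ and a marked $q\in X_a$, move horizontally from $y$ to $\gamma_b'$, and then move from $q$ to $q_b'$. This shows that
\begin{equation}\label{e:probe}
|\tilde g(y,q)-F_b|\leq|q-q_b'|+O(\eta)\qquad\text{for every }b .
\end{equation}
Define a $\sqrt k$-Lipschitz map $F:\bR^2\to\bR^k$, coordinate by coordinate, by
\[
F^l(q)=\min_b\big(F_b^l+|q-q_b'|\big).
\]
Use \eqref{e:probe} once for the $b$ attaining the minimum, and once for a $b$ with $|q-q_b'|\leq\eta$. We get $|\tilde g(y,q)-F(q)|\lesssim_k\eta$.

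By the choice of the discs, there are an index $a$ and a $\sqrt k$-Lipschitz affine map $F_*$ with $|F-F_*|\leq\eta_ms_a$ on $B(q_a,s_a)$. Write $r=s_a$, so that $\eta\leq\eta_mr$. Then
\begin{equation}\label{e:affine}
|g(y,q)-Ay-F_*(q)|\lesssim_k\eta_mr\qquad\text{for }y\in R_a\cap\Gamma\text{ and marked }q\in X_a .
\end{equation}

\medskip
\noindent{\bf Step 3: the ball.} Choose $y^0$ on the midline of $R_a\cap\Gamma$, at distance at least $2$ from all columns and from $\partial\Gamma$. Choose $q^0\in q_a+rY_m$ and put $x=(y^0,q^0)$.

The ball $B(x,r)$ meets no layers other than the present one and its descendants. Within the present layer it meets only $R_a\times(q_a+rY_m)$. The descendants that it meets lie within $\eta$ of plates over $R_a$. So every point of $E\cap B(x,r)$ is within $\eta$ of a point $(y,q)$ to which \eqref{e:affine} applies.

Let $P:\bR^k\to\bR^3$ be linear, of norm at most $1$. Choose a unit vector $\nu\in\bR^3$ orthogonal to $PA_1$ and $PA_2$. By \eqref{e:affine}, the values of $\langle\nu,Pg\rangle$ on $E\cap B(x,r)$ lie within $O_k(\eta_mr)$ of the image of $q_a+rY_m$ under the affine function $\langle\nu,PF_*\rangle$. By Lemma \ref{l:hrycak} they lie in a set of length $\lesssim_kr/m$. The set $P\circ g(E\cap B(x,r))$ also has diameter at most $2r$. Therefore
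\[
\cH^3\big(P\circ g(E\cap B(x,r))\big)\lesssim_k\frac{r^3}m .
\]
This inequality is unchanged when we return to the original coordinates, and the ball does not depend on $P$. Taking $m$ large in terms of $k$ and $\delta$ completes the proof of Theorem III. \qed

\end{document}
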